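\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[small]{caption}

\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\Nup}{N_{\mathrm{up}}}
\newcommand{\Nmid}{N_{\mathrm{mid}}}

\begin{document}

\title{An elementary bound on the number of triangulations\\
of the generalized double chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumitrescu, Schulz, Sheffer, and T\'oth showed that a certain
\emph{generalized double chain} of $n$ points in the plane has
$\Omega(8.65^n)$ triangulations. We give a short proof of their theorem
from first principles.

(i) We bound the number of triangulations of an \emph{almost convex}
polygon by a direct encoding. This estimate was previously derived from
signed sums or generating functions.

(ii) We obtain the base of the exponential bound as
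$(5\cdot16\cdot70)^{1/4}=8.6506\ldots$, where each of the three factors
comes from a simple count. No entropy estimates or numerical optimization
are needed.
\end{abstract}

\medskip
\hspace{0.1in}
\textbf{\small Keywords:}
{\small Geometric graph, triangulation, almost convex polygon, double chain,
cycle lemma.}

\section{Introduction}

Consider $n$ points in the plane, no three of them collinear. A
\emph{triangulation} of these points is a maximal set of pairwise
non-crossing segments between them. We write $\tr(n)$ for the largest number
of triangulations of such a point set. Sharir and Sheffer~\cite{SS11} proved
that $\tr(n)\le 30^n$. The lower bounds come from the constructions in
Table~\ref{table1}.\footnote{A star in $\Omega^*$ or $\Theta^*$ indicates
that polynomial factors are suppressed.}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Point set} & \textbf{Lower bound} & \textbf{Reference}\\
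\hline\hline
double chain & $\Omega^*(8^n)$ & Garc\'{\i}a, Noy, and Tejel~\cite{GNT00}\\
\hline
double zig-zag chain & $\Omega(8.48^n)$ & Aichholzer et al.~\cite{AHV07}\\
\hline
generalized double chain & $\mathbf{\Omega(8.65^n)}$ &
Dumitrescu et al.~\cite{DSST13} [new proof, Theorem~\ref{T1}]\\
\hline
Koch chain & $\Omega(9.08^n)$ & Rutschmann and Wettstein~\cite{RW23}\\
\hline
\end{tabular}
\caption{Point sets with many triangulations. The last bound relies on a
computer calculation for a chain with $2^{21}$ edges.\label{table1}}
\end{center}
\vspace{-\baselineskip}
\end{table}

Our subject is the third bound, \cite[Theorem~1]{DSST13}. The convex hull of
the generalized double chain splits into two almost convex polygons and a
polygon between them. In~\cite{DSST13}, the middle polygon is handled by
maximizing an entropy expression numerically. For the outer polygons, an
asymptotic estimate is quoted from Hurtado and Noy~\cite{HN97}.

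That estimate is the hard part of the theorem. Inclusion--exclusion expresses
the number of triangulations of an almost convex polygon as an alternating
sum of Catalan numbers~\cite{HN97,BM10}, with exponentially large
cancellation. Asinowski, Krattenthaler, and Mansour~\cite{AKM17} turn the sum
into a contour integral and find its precise asymptotics by a saddle point
analysis. Bouvel, F\'eray, Goaoc, and Koechlin~\cite{BFGK26} report that, even
for reflex chains with one interior vertex, they could neither locate the
estimate in~\cite{HN97} nor derive it easily from the signed formula. They
prove a sharp form of that case by the kernel method. The work closest to
ours is that of Rutschmann and Wettstein~\cite{RW23}; see also
Bui~\cite{B25}. They develop a calculus of triangulation polynomials, which
gives the growth rates of a large family of point sets including the
generalized double chains. In their treatment a weighted sum replaces the
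numerical optimization, and the outer polygons are analyzed with generating
functions.

\paragraph{Our results.}
\begin{itemize}
\item[(I)] A direct lower bound for almost convex polygons, in which nothing
cancels. We encode a triangulation by one nonnegative integer per vertex.
A reflex chain then imposes a single local condition: \emph{its zeros come
last}. For a chain with four edges, this allows $5$ of the $16$ possible
patterns of zeros. The encoding is a classical Catalan bijection
(see~\cite{S15}), and we use the rotation from the cycle lemma of Dvoretzky
and Motzkin~\cite{DM47}. That it suffices to exclude ears at the reflex
vertices is also the starting point of~\cite{HN97,BM10,AKM17}. To our
knowledge, the resulting count is new.

\item[(II)] A complete proof of \cite[Theorem~1]{DSST13} that quotes no
enumerative result. For the middle polygon, we apply the pigeonhole principle
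to the triangulations constructed in~\cite{GNT00,DSST13}, using the weights
of~\cite{RW23}.
\end{itemize}

\subsection{Preliminaries}

\paragraph{Central coefficients.}
For integers $q\ge1$ and $s\ge0$, the coefficients $c_i$ of
$(1+x+\dots+x^q)^s$ are symmetric about $qs/2$ and nondecreasing up to that
point. This follows by induction on $s$: in the next power, the coefficients
of $x^i$ and $x^{i-1}$ differ by $c_i-c_{i-q-1}$, and if $i\le q(s+1)/2$, then
$i$ is closer to $qs/2$ than $i-q-1$ is. Hence a central coefficient is at
least the average one. In particular,
\begin{equation}\label{E1}
[x^{2s}]\,(1+x+x^2+x^3+x^4)^s\ge\frac{5^s}{4s+1}
\qquad\text{and}\qquad
\binom{2h}{h}\ge\frac{4^h}{2h+1}.
\end{equation}

\paragraph{Conventions for polygons.}
Two diagonals of a simple polygon cross if and only if their endpoints
alternate along its boundary. So when we construct a triangulation of a simple
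polygon, we may picture the polygon as convex, provided that every chord we
draw is a diagonal of the actual polygon.

\section{Lower bound on the number of triangulations}

We recall the construction from~\cite{DSST13}. Take an $x$-monotone convex
chain with $r$ edges, and replace each edge by a flat reflex chain with four
edges. The result is an \emph{almost convex chain} $U$, with vertices
$v_0,\dots,v_{4r}$ from left to right. We call its reflex chains
$v_{4j},\dots,v_{4j+4}$, for $0\le j<r$, the \emph{pockets}. A segment between
two nonconsecutive vertices lies below $U$ if both belong to one pocket, and
above $U$ otherwise. Let $L$ be the mirror image of $U$ in a horizontal line,
so far below $U$ that no segment from a vertex of $U$ to a vertex of $L$
crosses either chain. The $n=8r+2$ vertices of $U$ and $L$ form the
\emph{generalized double chain} $D(n,3^r)$.

\begin{theorem}\label{T1}
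For $n=8r+2$, the number of triangulations of $D(n,3^r)$ is
$\Omega(5600^{n/4}/n^9)$, and hence $\Omega(8.65^n)$. In particular,
$\tr(n)=\Omega(8.65^n)$.
\end{theorem}

\begin{proof}
Assume that $r\ge3$. The two chains divide the convex hull into three simple
polygons: the \emph{upper polygon}, bounded by $U$ and $v_0v_{4r}$; its mirror
image; and the \emph{middle polygon} between $U$ and $L$. These can be
triangulated independently. If the upper and the middle polygon have $\Nup$
and $\Nmid$ triangulations, respectively, then $D(n,3^r)$ has at least
$\Nup^2\Nmid$.

\paragraph{A code for the upper polygon.}
Let $d_1,\dots,d_{4r}$ be nonnegative integers, grouped into $r$ consecutive
quadruples, and put $h_i=i-(d_1+\dots+d_i)$. A quadruple is \emph{sorted} if
its zeros, if any, come last. The sequence is a \emph{code} if
\begin{itemize}\itemsep 0pt
\item[(a)] $h_i\ge1$ for $i=1,\dots,4r$, and $h_{4r}=1$; and
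\item[(b)] all $r$ quadruples are sorted.
\end{itemize}
Given a code, scan the vertices from left to right while maintaining a path,
which initially consists of $v_0$ alone. In step $i$, append $v_i$ to the path
and then make $d_i$ \emph{cuts}. If the path ends in $u,w,v_i$, a cut draws
the chord $uv_i$, which cuts off the triangle $uwv_i$, and deletes $w$ from
the path. See Fig.~\ref{f1}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.42]
\foreach \lft/\rgt in {3/5,2/5,2/6,1/6,7/9,7/10,7/11,7/12,6/12,1/12,0/12}{
  \pgfmathsetmacro{\rad}{(\rgt-\lft)/2}
  \draw (\rgt,0) arc (0:180:\rad);}
\draw[thick] (0,0)--(12,0);
\foreach \idx in {0,...,12}{
  \node[circle,fill,inner sep=1.2pt] at (\idx,0) {};
  \node at (\idx,-1) {\small $v_{\idx}$};}
\foreach \idx in {0,4,8,12}{
  \node[draw,fill=white,inner sep=2.4pt] at (\idx,0) {};}
\node at (0,-2.3) {\small $d_i$:};
\foreach \idx/\val in {1/0,2/0,3/0,4/0,5/2,6/2,7/0,8/0,9/1,10/1,11/1,12/4}{
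  \node at (\idx,-2.3) {\small $\val$};}
\end{tikzpicture}
\caption{A code for $r=3$ and its triangulation, with $U$ drawn as a line and
the chords as arcs. Squares mark the ends of the pockets.}
\label{f1}
\end{figure}

After step $i$ the path has $h_i$ edges. By~(a), all cuts can be made and the
final path is the side $v_0v_{4r}$. Thus we obtain a triangulation of the
polygon, pictured as convex. Different codes give different triangulations,
because $d_i$ is the number of triangles whose rightmost vertex is $v_i$.

We must check that no chord joins two vertices of one pocket. Suppose that a
chord is drawn in step $i$, where $4j<i\le4j+4$. Then $d_i>0$, so
$d_{4j+1},\dots,d_i$ are all positive by~(b). The first cut of any step $\ell$
deletes $v_{\ell-1}$. Hence none of $v_{4j},\dots,v_{i-1}$ survives the first
cut of step $i$, and every chord drawn in this step joins $v_i$ to a vertex
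left of $v_{4j}$, as required. Therefore $\Nup$ is at least the number of
codes.

\paragraph{Counting codes: the factor $5\cdot16$.}
Put $s=r-2$, and consider the sequences of $s$ sorted quadruples that have
exactly $2s$ positive entries and total sum $4s$. To specify one, first choose
the number of positive entries in each quadruple. These are $s$ numbers from
$\{0,1,2,3,4\}$ with sum $2s$, and they determine where the positive entries
are. Then choose the values of these entries, which are $2s$ positive integers
with sum $4s$; there are $\binom{4s-1}{2s-1}=\frac12\binom{4s}{2s}$ ways to do
so. By~\eqref{E1}, the number of sequences is at least
\[
\frac{5^s}{4s+1}\cdot\frac{16^s}{2(4s+1)}.
\]

We turn each of them into a code. Let $\sigma_j$ be the sum of the entries in
the first $j$ quadruples, minus $4j$, so that $\sigma_0=\sigma_s=0$. Choose
$t\in\{0,\dots,s-1\}$ with $\sigma_t$ maximal, and move the first $t$
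quadruples to the end. This replaces $\sigma_j$ by
$\sigma_{(j+t)\bmod s}-\sigma_t\le0$. Now put $(0,0,0,0)$ in front and
$(1,1,1,4)$ at the end. The resulting $r$ quadruples are sorted, and
\[
h_4,h_8,\dots,h_{4r-8}\ge4,\qquad h_{4r-4}=4.
\]
Since $h_i\ge h_{i+1}-1$, it follows that $h_i\ge1$ for $1\le i\le4r-4$. The
last four values of $h_i$ are $4,4,4,1$, so we have a code. Each code arises
from at most $s$ sequences, one for each $t$. Hence
\begin{equation}\label{E2}
\Nup\ge\frac{80^s}{2s(4s+1)^2}=\Omega(80^r/r^3).
\end{equation}

\paragraph{The middle polygon: the factor $70$.}
Here we may use the chords within a pocket and the segments between $U$ and
$L$. A \emph{shortcut} of a pocket consists of a left-to-right path from its
first vertex to its last, through some of the other three, together with a
triangulation of the polygons between this path and the pocket. If the path
has $h$ edges, the shortcut has \emph{weight} $2^h$. For $h=4,3,2,1$ there are
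$1$, $3$, $2+1+2$, and $5$ shortcuts, respectively. Their total weight is
\[
1\cdot16+3\cdot8+5\cdot4+5\cdot2=70.
\]
Let $a_h$ be the number of ways to choose a shortcut in every pocket of $U$ so
that the paths have $h$ edges altogether. Weights multiply, so
$\sum_{h=1}^{4r}a_h2^h=70^r$. Fix $h$ with $a_h2^h\ge70^r/(4r)$.

Make one of these $a_h$ choices for $U$ and one for $L$. What remains is a
region between two paths with $h$ edges each. Triangulate it by starting from
the segment between their left ends and repeatedly advancing one endpoint of
this segment to the next vertex of its path. The $h$ upper and $h$ lower
moves can be ordered in $\binom{2h}{h}$ ways. All the resulting triangulations
are distinct, since the chords within pockets determine the shortcuts and the
other diagonals determine the moves. By~\eqref{E1},
\begin{equation}\label{E3}
\Nmid\ge a_h^2\binom{2h}{h}\ge\frac{(a_h2^h)^2}{2h+1}=\Omega(70^{2r}/r^3).
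\end{equation}

\paragraph{The $\Omega(8.65^n)$ bound.}
By~\eqref{E2} and~\eqref{E3},
\[
\Nup^2\Nmid=\Omega\bigl((80\cdot70)^{2r}/r^9\bigr)=\Omega(5600^{n/4}/n^9).
\]
This is $\Omega(8.65^n)$, because $8.65^4<5599$. For other values of $n$, add
at most seven points outside the convex hull. Distinct triangulations extend
to distinct triangulations, so $\tr(n)=\Omega(8.65^n)$ for all $n$.
\end{proof}

\paragraph{Remark.}
The same counts show that the base $5600^{1/4}$ is exact, in agreement
with~\cite{RW23}. The scan is the classical bijection between the sequences
satisfying~(a) and the triangulations of a convex polygon. Condition~(b) is
necessary, since $d_i=0<d_{i+1}$ produces the chord $v_{i-1}v_{i+1}$. A code
has one of $5^r$ patterns of zeros, and its positive entries form one of the
$2^{4r-2}$ compositions of $4r-1$. So $\Nup\le80^r$. Every triangulation of the
middle polygon consists of shortcuts and moves, so
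$\Nmid\le\sum_{h,h'}a_ha_{h'}\binom{h+h'}{h}\le70^{2r}$. Finally, no segment
between two of the points crosses $U$ or $L$, so $D(n,3^r)$ has exactly
$\Nup^2\Nmid\le5600^{2r}$ triangulations.

\section{Conclusion}

We close with two questions.

\smallskip
1. The bound in~\cite{RW23} is stronger than Theorem~\ref{T1}, but it depends
on a large computation. Is there a proof of $\tr(n)=\Omega(9^n)$ that can be
checked by hand?

\smallskip
2. In our code, a reflex chain restricts only the positions of the zeros. Do
the non-crossing spanning trees or spanning cycles of an almost convex polygon
have an encoding with a similarly local restriction?

\end{document}
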